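\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pen}{pen}

\title{Sharp Thresholds for Support Recovery in Sparse CCA\\ with Unknown Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
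We find information theoretic thresholds, with exact constants, for support recovery in Gaussian sparse canonical correlation analysis (CCA) of bounded rank. The two covariance matrices are unknown, and only their eigenvalues are restricted. Laha and Mukherjee gave upper and lower bounds for this problem that differ by a factor growing with the number of nonzero entries per column of a precision matrix. We remove this factor and identify the constant. The threshold for one view is that of a sparse regression in which the canonical correlation $\lambda$ is replaced by $\lambda_*$, where $1-\lambda_*^2=(1-\lambda^2)\binom{p}{s_x}^{2/n}$ and $p,s_x$ are the dimension and sparsity of the other view. This holds even when the other view's directions cannot be estimated consistently. When $\lambda_*^2\le0$, no signal strength of the usual order suffices. We also find the exact sample size for recovering both supports under signal conditions on both views. The decoder for one view is built from an optimal transport map.
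\end{abstract}

\section{Introduction}

Canonical correlation analysis describes the linear dependence between random vectors $X\in\R^p$ and $Y\in\R^q$ through the factorization
\begin{equation}\label{cca}
\Sigma_{xy}=\Sigma_xU\Lambda V^T\Sigma_y,\qquad U^T\Sigma_xU=V^T\Sigma_yV=I .
\end{equation}
The diagonal matrix $\Lambda$ holds the nonzero canonical correlations $\Lambda_1\ge\Lambda_2\ge\cdots$. In sparse CCA the sets $D(U)$ and $D(V)$ of nonzero rows are small. We ask exactly when these sets can be recovered from $n$ independent observations if $\Sigma_x$ and $\Sigma_y$ are unknown.

Minimax estimation of $U$ and $V$ was treated in \cite{GMRZ,GMZ}. The closest work on support recovery is by Laha and Mukherjee \cite{LM}. Their Theorem 1 takes accurate preliminary estimators of $U$ and $\Sigma_y^{-1}$ as input. It recovers $D(V)$ when the signal strength exceeds an unspecified multiple of
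\[
\xi_n\sqrt{s(\Sigma_y^{-1})\log(p+q)/n}.
\]
Here $s(\Sigma_y^{-1})$ is the largest number of nonzero entries in a column, and $\xi_n$ depends on the precision matrix estimator. Their Theorem 2 shows that signal of order $\sqrt{\log(q-|D(V)|)/n}$ is necessary. Later, Wu et al.\ \cite{WRTD} obtained exact recovery by a convex program under an incoherence condition, at signal strength of order $\sqrt{|D(U)||D(V)|\log(p+q)/n}$. Xu, Wang and Eldar \cite{XWE} study efficient estimation in the whitened rank one model. These papers do not determine a sharp threshold.

Sharp thresholds are known in simpler models. The boundary $\sqrt{2\log q}+\sqrt{2\log s}$ governs selection of $s$ out of $q$ Gaussian means \cite{BNST}. A channel capacity bound appears in sparse regression \cite{WWR,SC,RXZ}. Submatrix selection has a row, a column and a joint condition \cite{BIS}. CCA has an additional difficulty: the natural response for selecting coordinates of $Y$ is $U^TX$, which is unobserved and may be only partly learnable.

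\subsection{Summary of Main Results}

\paragraph{One support.} Theorem \ref{one} gives the threshold for $D(V)$ with no signal condition on $U$, which is the setting of \cite[Theorem 1]{LM}. It needs no preliminary estimator, no sparsity of precision matrices and no eigengap. The minimax error tends to zero above the threshold and to one below it.

\paragraph{Both supports.} Theorem \ref{two} gives the sample size needed for $(D(U),D(V))$ when both views satisfy a signal condition. It contains a term coupling the views, and it locates the boundary of order $n/\log(p+q)$ in the sparsity phase diagram of \cite{LM} with its constant.

Both theorems concern Gaussian data, and the decoders are not polynomial time.

\subsection{Notation}

Bold letters denote $n$ observations stacked as rows. For $z,z'\in\R^n$ put $\langle z,z'\rangle_n=z^Tz'/n$, with norm $\|\cdot\|_n$, and let $B_R=\{z:\|z\|_n\le R\}$. Other unmarked norms and inner products are Euclidean or Frobenius, and $\|b\|_\Gamma^2=\tr(b^T\Gamma b)$. An index set as a subscript selects coordinates of a vector, columns of a data matrix, or rows of a parameter matrix. We write $P_{\mathcal E}$ for the projection onto a subspace $\mathcal E$, and $P_A^\perp$ for the projection onto $(\col\Y_A)^\perp$.

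\section{Mathematical Formalism}

Fix an integer $r\ge1$ and constants $\B>1$ and $0<\lambda<\bar\lambda<1$. The integers $p,q$, $1\le s_x\le p$, $2\le s_y\le q$ and the numbers $a_x,a_y\in(0,1]$ may depend on $n$. Throughout, $q\to\infty$ and $\log(p+q)=o(n)$.

\begin{definition}
The class $\mathcal P(a_y)$ consists of the centered Gaussian laws of $(X,Y)$ satisfying the following.
\begin{itemize}
\item[A1] The rank of $\Sigma_{xy}$ is between $1$ and $r$.
\item[A2] Every nonzero canonical correlation is at least $\lambda$.
\item[A3] $|D(U)|\le s_x$ and $|D(V)|\le s_y$.
\item[A4] The eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/\B,\B]$.
\item[A5] $\mathrm{Sig}_y^2:=\min_{j\in D(V)}\|V_{j*}\|^2\ge\B a_y$.
\end{itemize}
The subclass $\mathcal P(a_x,a_y)$ also requires $\min_{j\in D(U)}\|U_{j*}\|^2\ge\B a_x$ and $\Lambda_1\le\bar\lambda$.
\end{definition}

In \cite{LM}, $\lambda=1/\B$, the rank and support sizes are given exactly, and an eigengap is assumed. The signal in a row is measured there by its largest entry, which is at most our row norm. Thus $\mathcal P(a_y)$ contains their Gaussian model at the corresponding signal strength. Our lower bounds use only rank one laws, for which the two notions of signal agree.

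A decoder may use the parameters of the class. Define
\[
k_y=\min\{s_y,1/a_y\},\quad \tau_y=k_ya_y,\quad H_y=k_y\log\frac q{k_y},\quad
L_y=\frac{(\sqrt{\log q}+\sqrt{\log k_y})^2}{a_y},
\]
and, for $\gamma>0$,
\[
N_y(\gamma)=2\max\Big\{\frac{L_y}{\gamma},\ \frac{H_y}{\log(1+\gamma\tau_y)}\Big\}.
\]
Up to rounding, $k_y$ is the number of minimal entries that fit in one canonical direction. The quantities with subscript $x$ are defined in the same way from $(p,s_x,a_x)$. Finally, put $\gamma_0=\lambda^2/(1-\lambda^2)$.

\section{Main Results}

\subsection{The Threshold for One Support}

\begin{question}
How strong must the rows of $V$ be for $D(V)$ to be recoverable, when $U$ is only known to be sparse?
\end{question}

The answer depends on the first view only through the effective signal-to-noise ratio
\[
\gamma_n=\frac1{1-\lambda^2}\binom p{s_x}^{-2/n}-1 .
\]

\begin{theorem}\label{one}
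Suppose $s_x=o(n+p)$, and let $\mathcal R_n=\inf_{\widehat D}\sup_{\PP\in\mathcal P(a_y)}\PP(\widehat D\ne D(V))$.
\begin{itemize}
\item[A.] If $\liminf\gamma_n>0$ and $\liminf n/N_y(\gamma_n)>1$, then $\mathcal R_n\to0$.
\item[B.] If $\liminf\gamma_n>0$ and $\limsup n/N_y(\gamma_n)<1$, then $\mathcal R_n\to1$.
\item[C.] If $\limsup\gamma_n\le0$ and $a_y=O(\log q/n)$, then $\mathcal R_n\to1$.
\end{itemize}
\end{theorem}

Part A is proved in Appendix \ref{upper}, and parts B and C in Appendix \ref{lower}. In the range $s_ya_y\le1$, solving $n=N_y(\gamma_n)$ gives the critical signal strength
\[
\mathrm{Sig}_*^2=\frac{\B}{\gamma_n}\max\Big\{\frac{(\sqrt{2\log q}+\sqrt{2\log s_y})^2}{n},\ \frac{(q/s_y)^{2s_y/n}-1}{s_y}\Big\}.
\]
If $s_x\log p+s_y\log q=o(n)$, this is asymptotic to its first term, with $\gamma_0$ in place of $\gamma_n$. If $\log\binom p{s_x}\asymp n$, then $U$ cannot be estimated consistently \cite{GMZ}. The support of $V$ can still be recovered exactly at signal strength of order $\sqrt{\log q/n}$, provided $\gamma_n$ stays positive and bounded away from zero.

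\begin{remark}[Comparison with previous work]
For Gaussian data, part A removes from \cite[Theorem 1]{LM} the factor $\xi_n\sqrt{s(\Sigma_y^{-1})}$ and both preliminary estimators. It also replaces $\log(p+q)$ by $\log q$. Part B replaces the bounds of \cite[Theorem 2]{LM} on $s_y$ and $\mathrm{Sig}_y$ by the exact boundary for our class, with error tending to one instead of exceeding $1/2$. Those bounds do not involve $s_x$, whereas the exact boundary does.
\end{remark}

\begin{remark}\label{rem}
Some restriction on $a_y$ is needed in part C. Take $a_y=1$ and rescale as in Appendix \ref{prelim}. Since $VV^T\preceq\Sigma_y^{-1}\preceq I$, each $Y_j$ with $j\in D(V)$ is a linear function of $V^TY$ and is independent of the other coordinates of $Y$. Hence $\|\Cov(X,Y_j)\|^2$ is at least $\lambda^2$ on $D(V)$ and zero elsewhere. Its unbiased U-statistic has variance $O(1/n+p/n^2)$. Thresholding therefore succeeds for $p\asymp n^{3/2}$, $s_x=n$ and $q\asymp\log n$, although $\gamma_n\to-1$.
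\end{remark}

\subsubsection*{Main idea behind the proof of Theorem \ref{one}}

The decoder does not estimate $U$. Every canonical variate $\Y V\theta$ lies in a union $K$ of $\binom p{s_x}$ tubes determined by $\X$. To exponential order, the volume of $K$ is at most that of a ball of radius $(1+\gamma_n)^{-1/2}$. In a regression with signal-to-noise ratio $\gamma_n$, the response would confine the variate to just such a ball. We transport $K$ onto a ball and use the image of a candidate variate as its residual.

These residuals obey high probability versions of the entropy power inequality and of Stam's inequality \cite{Stam}. The first yields a list of $e^{o(n)}$ candidate supports. The second yields a proxy for the missing response, with which pairwise tests select the true support. The geometric idea comes from Gromov's transport proof of the isoperimetric inequality \cite{MS}, from McCann \cite{McC}, and from the volume and transport proofs of the entropy power inequality \cite{SV,Rioul}. Selection by pairwise tests follows Le Cam and Birg\'e; see \cite{Birge}.

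For the converse we hide as much of $U$ as possible on a random support. This lowers the usable signal-to-noise ratio to $\gamma_n$.

\subsection{The Threshold for Both Supports}

\begin{question}
How many observations are needed to recover both supports when both views satisfy a signal condition?
\end{question}

Put $f(t,t')=\log\{1+\gamma_0(t+t'-tt')\}$ and
\[
N=\max\Big\{N_x(\gamma_0),\ N_y(\gamma_0),\ \frac{2(H_x+H_y)}{f(\tau_x,\tau_y)}\Big\}.
\]

\begin{theorem}\label{two}
Suppose $p\to\infty$ and $s_x\ge2$. The minimax probability over $\mathcal P(a_x,a_y)$ of failing to recover $(D(U),D(V))$ tends to zero if $\liminf n/N>1$. It tends to one if $\limsup n/N<1$.
\end{theorem}

The proof is in Appendix \ref{both}. For example, let $p=q$, $s_x=s_y=s\asymp p^\beta$ with $0<\beta<1$, and $a_x=a_y=1/s$. Then
\[
N\sim s\log p\cdot\max\Big\{\frac{2(1+\sqrt\beta)^2(1-\lambda^2)}{\lambda^2},\ \frac{4(1-\beta)}{-\log(1-\lambda^2)}\Big\}.
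\]
The second term comes from the coupling of the views. For every $\lambda$ it dominates when $\beta$ is small.

\subsubsection*{Main idea behind the proof of Theorem \ref{two}}

We bound the mutual information lost by deleting true variables from both views. The bound is concave in each view separately, so it suffices to check the corners of a rectangle. Penalized likelihood then nearly recovers both supports, and the pairwise tests finish the recovery.

\section{Discussion}

Theorem \ref{two} covers every sparsity and signal level in its model. Theorem \ref{one} leaves two regimes open. One is $s_x\asymp p\asymp n$. The other is $\gamma_n\le o(1)$ with signals much larger than $\sqrt{\log q/n}$, where Remark \ref{rem} shows that a different mechanism can succeed. We have not treated growing rank, vanishing correlations or non-Gaussian data. When both sparsities are well above $\sqrt n$, the evidence in \cite{LM,GMZ} suggests that our thresholds cannot in general be attained in polynomial time.

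\appendix

\section{Proof Preliminaries}\label{prelim}

It suffices to prove each limit along a further subsequence of any subsequence, so we pass to subsequences freely. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cn}$ for large $n$. Here $c>0$ may depend on constants already chosen, but not on the law or on deterministic indices. An intersection of $e^{o(n)}$ such events holds w.o.p.

\subsection{Facts on the Model}

Multiply $X$ and $Y$ by $\sqrt\B$. Their covariance eigenvalues then lie in $[1,\B^2]$, and the nonzero rows of $V$ have squared norm at least $a:=a_y$. Put $M=\B^2+1$, $S=D(U)$, $T=D(V)$, $W=U^TX$ and $Z=V^TY$. Since $\|V\|_{op}\le1$,
\[
|T|\le s:=\min\{s_y,\lfloor r/a\rfloor\}\le rk_y .
\]
For $A\subset[q]$ define
\[
\Gamma_A=\Cov(Y\mid Y_A),\quad F_A=\Gamma_AV,\quad E_A=\Cov(Z\mid Y_A)=V^T\Gamma_AV,\quad \phi(A)=\tr E_A .
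\]
The matrix $\Gamma_A$ vanishes outside $A^c\times A^c$, where its eigenvalues lie in $[1,M]$. Thus
\begin{equation}\label{energy}
a|T\setminus A|\le\|V_{A^c}\|^2\le\phi(A)\le M\|V_{A^c}\|^2 .
\end{equation}
The eigenvalues $\phi_i\in[0,1]$ of $E_A$ satisfy
\begin{equation}\label{trunc}
\textstyle\sum_i\min(\phi_i,\tau_y)\ge a|T\setminus A| .
\end{equation}
If $\tau_y=1$, this is \eqref{energy}. Otherwise $\tau_y=as_y\ge a|T\setminus A|$, and the sum is at least $\min(\phi(A),\tau_y)$. We also use
\begin{equation}\label{count}
\log\tbinom q\ell\le\ell\log(eq/\ell)\le\ell\log(q/k_y)+k_y .
\end{equation}

By \eqref{cca}, a linear function of $Y$ that is uncorrelated with $Z$ is independent of $(X,Z)$. Likewise $X-\Sigma_xUW$ is independent of $(W,Y)$. Suppose that $\Lambda_1$ is bounded away from one. Gaussian conditioning gives
\begin{equation}\label{score}
\E[Y\mid X,Y_A]=\E[Y\mid Y_A]+F_AR_A,\qquad
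R_A=\Lambda(I-\Lambda^2+\Lambda E_A\Lambda)^{-1}(W-\E[W\mid Y_A]).
\end{equation}
The vector $R_A$ is independent of $Y_A$ and has bounded covariance. Moreover, $\E\|R_A-R_T\|^2\le C\phi(A)$, and $R_T=\Lambda(I-\Lambda^2)^{-1}(W-\Lambda Z)$ has covariance $\Lambda^2(I-\Lambda^2)^{-1}$.

\subsection{General Technical Facts}

\begin{fact}[{\cite[Section 4.7]{Ver}}]\label{cov}
Consider $n$ independent copies of a centered Gaussian vector in $\R^d$ whose covariance has bounded operator norm. With probability at least $1-2e^{-t}$, the sample covariance has operator norm error at most $C\{\sqrt{(d+t)/n}+(d+t)/n\}$.
\end{fact}

We use this without comment for $d=o(n)$. It also applies to residuals after multiplication by $P_A^\perp$, with the conditional covariance given $Y_A$ and sample size $n-|A|$.

\begin{fact}\label{dens}
Let $G\in\R^{n\times k}$ have independent $N(0,\Gamma)$ rows, with $\Gamma$ arbitrary. For every fixed $\mu$, Borel set $\mathcal A$ and $t>0$,
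\[
\PP\big(\mu+G\in\mathcal A,\ \sigma_{\min}(G)\ge t\sqrt n\big)\le\vol(\mathcal A)\,(2\pi et^2)^{-nk/2}.
\]
Also $\vol(B_R)\le(2\pi eR^2)^{n/2}$, with equality up to a factor $e^{o(n)}$.
\end{fact}

\begin{proof}
For singular $\Gamma$ the event is null. Otherwise the density on the event is at most $\prod_i(2\pi g_i)^{-n/2}e^{-nt^2/(2g_i)}$, where the $g_i$ are the eigenvalues of $\Gamma$. This is largest at $g_i=t^2$. The volume estimate follows from Stirling's formula.
\end{proof}

\section{Proof of Theorem \ref{one}, Part A}\label{upper}

\subsection{Setup and the Transport Map}

The hypotheses give $\log\binom p{s_x}=O(n)$, which together with $s_x=o(n+p)$ implies $s_x=o(n)$. They also give $a\ge c\log q/n$, so $s$ and $k_y$ are $o(n)$. Assume that $\gamma_n$ converges.

Fix a small $\delta>0$ and add independent $N(0,\delta I)$ noise to each observation of $X$. From now on $X,U,W,\Lambda$ refer to the noisy model, while $S$ remains the original support. Now $\Lambda_1^2\le\B^2/(\B^2+\delta)$, so \eqref{score} applies. The matrix $V$ changes only by a right orthogonal factor, which preserves its row norms. For every unit $\theta$ we have $\Var(\theta^TZ\mid X_S)\le1-\lambda^2+\delta$.

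Set aside a fraction $\delta$ of the data as a \emph{validation sample}. Let $n$ and the bold letters refer to the remaining data. By concavity, $N_y(\gamma')\le(\gamma/\gamma')N_y(\gamma)$ for $\gamma'\le\gamma$. So for small $\delta$ there are constants $\sigma_0<\sigma_1<\rho<1$ and $\kappa>0$ such that, with $\gamma=\rho^{-2}-1$,
\begin{equation}\label{slack}
1-\lambda^2+\delta\le\sigma_0^2,\qquad \tbinom p{s_x}\sigma_1^n\le\rho^ne^{-\kappa n},\qquad n\ge(1+\kappa)N_y(\gamma).
\end{equation}

For $|S'|=s_x$, let the tube $K_{S'}$ be the set of points of $B_2$ within $\|\cdot\|_n$-distance $\sigma_1$ of $\col\X_{S'}$. Put $K=\bigcup_{S'}K_{S'}$. A tube lies in a product of balls of dimensions $s_x=o(n)$ and $n-s_x$, so its volume is at most $e^{o(n)}(2\pi e\sigma_1^2)^{n/2}$. Hence $\vol(K)\le\vol(B_\rho)$ for large $n$. Since $\sigma_0<\sigma_1$, there is $\nu_0>0$ such that, for fixed $v$ and unit $\theta$,
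\begin{equation}\label{inK}
\|v-V\theta\|\le\nu_0\quad\Longrightarrow\quad \Y v\in K\ \text{ w.o.p.}
\end{equation}
Let $\mathcal N_\nu(A)$ be a fixed $\nu$-net of the unit ball of vectors supported on $A$, of size at most $(3/\nu)^{|A|}$.

\begin{lemma}\label{transport}
There is a map $\T:\R^n\to B_\rho$, depending only on $K$, such that
\[
\vol\{z\in K:\|\alpha z+\beta\T(z)-m\|_n\le R\}\le\vol(B_{R/(\alpha+\beta)})
\]
for all $m\in\R^n$, $R>0$, and $\alpha,\beta\ge0$ not both zero.
\end{lemma}

\begin{proof}
By Brenier's theorem \cite{Bre}, the gradient $\T$ of a convex function carries Lebesgue measure on $K$ to Lebesgue measure on the centered ball of equal volume. Set $\T=0$ off $K$ and on the exceptional null set. The map can be chosen measurably in $\X$ \cite[Corollary 5.22]{Vil}.

McCann's displacement convexity theorem \cite{McC} states that the image of the first measure under $(1-t)\,\mathrm{id}+t\T$ has a density $f_t$, and that $t\mapsto\int f_t^k$ is convex on $[0,1]$ for $k>1$. Both endpoint values equal $\vol(K)$. Letting $k\to\infty$ gives $f_t\le1$ almost everywhere. Take $t=\beta/(\alpha+\beta)$.
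\end{proof}

\begin{lemma}\label{stam}
Fix $K$ and $\eps>0$. Let $z=\mu+\sigma g$, where $g\sim N(0,I_n)$ and $\sigma$ is bounded away from zero. Then w.o.p., uniformly in $K$ and $\mu$, either $z\notin K$ or $\langle\T(z),g\rangle_n\ge(1-\eps)\sigma$.
\end{lemma}

\begin{proof}
For a fixed small $t>0$, we have $|\|g\|_n^2-1|\le t^2$ w.o.p. If this holds and the conclusion fails, then $z\in K$ and
\[
\|z+t\T(z)-\mu\|_n^2\le\sigma^2\{1+t^2+2t(1-\eps)\}+t^2 .
\]
By Lemma \ref{transport} and Fact \ref{dens}, this has probability at most
\[
\Big[\frac{1+2t(1-\eps)+t^2(1+\sigma^{-2})}{(1+t)^2(1-t^2)}\Big]^{n/2}=\big[1-2t\eps+O(t^2)\big]^{n/2}.\qedhere
\]
\end{proof}

\subsection{A Short List of Supports}

\begin{lemma}\label{list}
One can compute from $(\X,\Y)$ a family of $e^{o(n)}$ sets of size at most $s$ that contains $T$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $\eps_1=\kappa\log(1+\gamma\eta)/(2+2\kappa)$. Choose $\eps$ small in terms of $\eps_1$, and then $\nu$ and $\zeta$ small in terms of $\eps$. For $t\in[\eps,1]$ define
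\[
\mathcal K(t,m)=\{z\in K:\|(1-t)z+t\rho^{-2}\T(z)-m\|_n^2\le(1+\eps)t(1+\gamma t)\}.
\]
Since $1-t+t\rho^{-2}=1+\gamma t$, Lemma \ref{transport} gives
\begin{equation}\label{volK}
\vol\mathcal K(t,m)\le\{2\pi e(1+\eps)t/(1+\gamma t)\}^{n/2}.
\end{equation}
A set $J\subset A^c$ with $|J|\le s$ is \emph{certified over $A$} if there are $k\le r$, numbers $t_1,\dots,t_k$ in a fixed finite $\nu$-net of $[\eps,1]$, and vectors $v_i\in\mathcal N_\nu(A\cup J)$ and $w_i\in\mathcal N_\nu(A)$ such that
\begin{itemize}
\item[(i)] $\sum_i\log(1+\gamma t_i)\ge\frac2n\log\binom q{|J|}+\eps_1$;
\item[(ii)] $\Y v_i\in\mathcal K(t_i,\Y w_i)$ for every $i$;
\item[(iii)] the matrix with columns $P_A^\perp\Y v_i/\sqrt{t_i}$ has least singular value at least $(1-\eps)\sqrt n$.
\end{itemize}
In the first two steps, $A$ is deterministic and $|A|=O(s)$.

\emph{Step 1: if $\phi(A)>\eta$, then $J=T\setminus A$ is certified w.o.p.} Let $(\phi_i,\theta_i)$ be the eigenpairs of $E_A$. Concavity, \eqref{trunc} and \eqref{slack} give
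\[
\sum_i\log(1+\gamma\phi_i)\ge\frac{|J|}{k_y}\log(1+\gamma\tau_y)\ge(1+\kappa)\frac{2|J|}n\log\frac q{k_y}.
\]
The left side is also at least $\log(1+\gamma\eta)$. By \eqref{count}, it exceeds $\frac2n\log\binom q{|J|}$ by at least $2\eps_1-o(1)$. Discard the indices with $\phi_i<\eps$ and round the other $\phi_i$ to net points $t_i$. Then (i) holds.

Put $z_i=\theta_i^TZ$ and $m_i=\E[z_i\mid Y_A]$, and round their coefficient vectors to $v_i$ and $w_i$. The conditional covariance of $(z_i)$ given $Y_A$ is $\operatorname{diag}(\phi_i)$, so (iii) holds w.o.p.

The variable $d_i=(1-\phi_i)z_i-m_i$ has variance $\phi_i(1-\phi_i)$. It is uncorrelated with $Z$, and hence independent of $(X,Z)$. Since $\Var(v_i^TY\mid X)$ is bounded below, $\E[d_i\mid X,v_i^TY]$ has standard deviation $O(\nu)$. Thus $(1-t_i)v_i^TY-w_i^TY$ is a sum of two Gaussian variables. One has standard deviation $O(\nu)$. The other is independent of $(X,v_i^TY)$ and has variance at most $\phi_i(1-\phi_i)$, so its sample is independent of $\T(\Y v_i)$. Therefore w.o.p.\ the squared norm required in (ii) is at most
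\[
t_i(1-t_i)+t_i^2\rho^{-2}+O(\nu)=t_i(1+\gamma t_i)+O(\nu).
\]
Together with \eqref{inK}, this proves (ii).

\emph{Step 2: w.o.p., every certified $J$ has $\|(F_A)_J\|^2\ge2\zeta^2$.} Condition on $(\X,\Y_A)$, which fixes the sets in (ii). Assume $\|\mathbf R_A\|_{op}\le C\sqrt n$, as holds w.o.p. Fix $J$ with $\|(F_A)_J\|^2<2\zeta^2$, and fix $(t_i,v_i,w_i)$ satisfying (i). By \eqref{score}, $\Y v_i$ is the sum of a fixed vector in $\col\Y_A$, the vector $\mathbf R_AF_A^Tv_i$ of norm $O(\zeta\sqrt n)$, and a centered Gaussian part.

Condition (iii) forces the matrix of Gaussian parts, with columns divided by $\sqrt{t_i}$, to have least singular value at least $(1-2\eps)\sqrt n$. By Fact \ref{dens} and \eqref{volK}, the probability of (ii) and (iii) is at most
\[
\prod_i\Big[\frac{1+\eps}{(1-2\eps)^2(1+\gamma t_i)}\Big]^{n/2}\le\binom q{|J|}^{-1}e^{-\eps_1n/4}.
\]
Sum over $J$ and the $e^{O(s)}$ choices of $(t_i,v_i,w_i)$ for each $J$.

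\emph{Step 3: the list.} Grow a tree of depth $d=\lceil rM/\zeta^2\rceil$ from the root $\emptyset$. At a node $A$, choose one certified set $J$, if there is one, and create the children $A\cup J_1$ for all $J_1\subset J$. The tree has $e^{O(s)}$ nodes.

Let $\mathcal H_A=\{j:\|(F_A)_{j*}\|^2\ge\zeta^2/s\}$. Since $\|F_A\|^2\le rM$, this set has size $O(s)$. Consider the sets reachable from $\emptyset$ in at most $d$ steps, where each step adds a subset of the current $\mathcal H_A$. They form a deterministic family of size $e^{O(s)}$, so Steps 1 and 2 hold on all of them w.o.p.

Follow the branch $J_1=J\cap\mathcal H_A$. While $\phi(A)>\eta$, a certified $J$ exists and $\|(F_A)_{J_1}\|^2\ge\zeta^2$. Consequently
\[
\phi(A)-\phi(A\cup J_1)=\tr\{(F_A)_{J_1}^T[(\Gamma_A)_{J_1J_1}]^{-1}(F_A)_{J_1}\}\ge\zeta^2/M .
\]
As $\phi(\emptyset)\le r$, some node has $\phi(A)\le\eta$, and so $|T\setminus A|\le\eta/a$. List all sets of size at most $s$ that have at most $\eta/a$ elements outside some node. The logarithm of their number is at most $O(s)+(\eta/a)\log(q+1)\le o(n)+C\eta n$, where $C$ does not depend on $\eta$. Finally, let $\eta\to0$ sufficiently slowly.
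\end{proof}

\subsection{Validation and a Proxy for the Response}

Given a constant $c_1>0$, call $S'\subset[p]$ \emph{informative} if $\|\Cov(X_{S'},Z)\theta\|\ge c_1$ for every unit $\theta$.

\begin{lemma}\label{valid}
Let $\mathcal L_x,\mathcal L_y$ be families of $e^{o(n)}$ subsets of $[p],[q]$, each subset of size $o(n)$. Suppose they are independent of the validation sample. With probability $1-o(1)$, the following hold.
\begin{itemize}
\item[(a)] If $T\in\mathcal L_y$ and $\mathcal L_x$ contains an informative set, the validation sample yields $\mathcal C\subset\mathcal L_y$ with $T\in\mathcal C$ and $\max_{A\in\mathcal C}\phi(A)=o(1)$.
\item[(b)] Let $A\in\mathcal L_y$ have $\phi(A)\le1/2$, and let $\mathcal L'\subset\mathcal L_x$ contain an informative set. From $A$, $\mathcal L'$ and the validation sample one obtains a subspace $\mathcal M_A\subset\R^A$ of dimension at most $r$. It is within distance $\sqrt{\phi(A)}+o(1)$ of $V\theta$ for every unit $\theta$.
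\end{itemize}
\end{lemma}

\begin{proof}
By Fact \ref{cov}, the validation covariance of $(X_{S'},Y_A)$ has error $o(1)$ in operator norm, simultaneously over both families. Put $C_{S'}=\Cov(X_{S'},Z)$ and $\Sigma_{AS'}=\Cov(Y_A,X_{S'})$.

(a) The matrices
\[
\Psi(S',A)=\Sigma_{AS'}^T\Cov(Y_A)^{-1}\Sigma_{AS'}=C_{S'}(I-E_A)C_{S'}^T
\]
are estimated with error at most a known $\eps_n\to0$. Keep $A$ if $\widehat\Psi(S',A)\succeq\widehat\Psi(S',A')-2\eps_nI$ for all $S',A'$. Since $E_T=0$, the set $T$ is kept. Taking $A'=T$ and $S'$ informative shows that every kept $A$ has $\|E_A\|_{op}\le4\eps_n/c_1^2$.

(b) Write $\E[Z\mid Y_A]=\bar V^TY_A$. Then $\|V-\bar V\|^2\le\phi(A)$ after padding by zeros, and $\sigma_{\min}(\bar V)\ge(2M)^{-1/2}$. Moreover, $\Cov(Y_A)^{-1}\Sigma_{AS'}=\bar VC_{S'}^T$. This matrix has rank at most $\dim Z$. For informative $S'$ it has $\dim Z$ singular values that are at least $c_2=c_1/\sqrt{2M}$. Choose $S'\in\mathcal L'$ for which its estimate has the most singular values above $c_2/2$. Let $\mathcal M_A$ be the span of the corresponding left singular vectors, keeping at most $r$. This space has dimension $\dim Z$, and each of its unit vectors is within $o(1)$ of $\col\bar V$. The two spaces are therefore at angle $o(1)$.
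\end{proof}

\begin{lemma}\label{inform}
There are constants $c_1,\eta>0$ and families $\mathcal L_x(A)$, for $|A|\le s$, with the following properties. Each depends only on $(\X,\Y_A)$ and consists of $e^{O(s)}$ sets of size $O(s_x)$. W.o.p., $\mathcal L_x(A)$ contains an informative set for every $A\subset T$ with $\phi(A)\le\eta$.
\end{lemma}

\begin{proof}
Fix a unit $\theta$ and put $\eps=(1-\rho)/2$. Suppose $|S'|=s_x$ and $\|\Cov(X_{S'},Z)\theta\|<2c_1$. The vector $\mu=\E[\mathbf Z\theta\mid\X_{S'}]$ has independent Gaussian entries of variance at most $4c_1^2$. For small $c_1$, we thus have $\PP(\|\mu\|_n>\eps)\le\sigma_1^n$. Apply Fact \ref{dens} given $\X_{S'}$ to get
\[
\PP(\mathbf Z\theta\in K_{S'},\ \|\mathbf Z\theta\|_n\ge1-\eps)\le\sigma_1^n+e^{o(n)}(\sigma_1/\rho)^n .
\]
By \eqref{slack}, w.o.p.\ every tube containing $\mathbf Z\theta$ has $\|\Cov(X_{S'},Z)\theta\|\ge2c_1$.

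For $v\in\mathcal N_\nu(A)$, let $\widehat S(v)$ minimize the distance from $\Y v$ to $\col\X_{S'}$ over $|S'|=s_x$. If $\phi(A)\le\eta$, some such $v$ is within $\nu+\sqrt\eta$ of $V\theta$. For small $\nu$ and $\eta$, the triangle inequality and $\sigma_0<\sigma_1$ give $\mathbf Z\theta\in K_{\widehat S(v)}$ w.o.p.

Let $\theta$ range over a net of the sphere of mesh $c_1/\sqrt M$, whose size is at most a constant $n_0$. Since $\|\Cov(X,Z)\|_{op}\le\sqrt M$, the union of the resulting sets $\widehat S(v)$ is informative. Let $\mathcal L_x(A)$ consist of all unions of at most $n_0$ sets $\widehat S(v)$, and take a union bound over $A\subset T$.
\end{proof}

Apply Lemma \ref{valid} with $\mathcal L_y$ the family of all subsets of members of the list in Lemma \ref{list}, and with $\mathcal L_x=\bigcup_{A\in\mathcal L_y}\mathcal L_x(A)$. We obtain a family $\mathcal C$ as in (a). For every $|A|\le s$, define $\mathcal M_A$ by the rule in (b) with $\mathcal L'=\mathcal L_x(A)$.

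\begin{lemma}\label{proxy}
For every $\eps>0$ there are constants $\eta>0$ and $k_0$, and subspaces $\mathcal E_A\perp\col\Y_A$ of dimension at most $k_0$, with the following properties. Each $\mathcal E_A$ depends only on $(\X,\Y_A)$ and the validation sample. With probability $1-o(1)$,
\begin{equation}\label{prox}
\|P_{\mathcal E_A}\mathbf R_A\theta\|_n^2\ge\gamma-\eps\quad\text{for all unit $\theta$ and all $A\subset T$ with }\phi(A)\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu$ small and $\eta\le\nu^2/4$. Round a $\nu$-net of the unit ball of $\mathcal M_A$ to $\mathcal N_\nu(A)$. This gives a set $\mathcal V_A$ of size at most $k_0=(3/\nu)^r$. Let $\mathcal E_A$ be the span of the vectors $P_A^\perp\T(\Y v)$, $v\in\mathcal V_A$. With probability $1-o(1)$, for all $A$ in \eqref{prox}, every $V\theta$ is within $3\nu$ of $\mathcal V_A$.

Fix such an $A$, a unit $\theta$, and a deterministic $v\in\mathcal N_\nu(A)$ with $\|v-V\theta\|\le3\nu$. Write $z=v^TY=\E[z\mid X]+\sigma g$, where $g$ is standard normal and $\sigma$ is bounded below. The variable
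\[
Q=\theta^T(Z-R_T)=\theta^T(I-\Lambda^2)^{-1}(Z-\Lambda W)
\]
is independent of $X$, and $\Cov(Q,\theta^TZ)=1$. Hence $Q=\beta g+Q'$, where $\beta\sigma=1+O(\nu)$ and $Q'$ is independent of $(X,z)$. Lemma \ref{stam}, applied given $\X$, and \eqref{inK} show that w.o.p.
\[
\langle\T(\mathbf z),\mathbf Q\rangle_n\ge1-O(\nu).
\]
Also w.o.p., $\|\mathbf z\|_n\le1+O(\nu)$ and $\|\mathbf Q-\mathbf z+P_A^\perp\mathbf R_A\theta\|_n=O(\nu)$. The last bound uses $\E\|R_A-R_T\|^2\le C\eta$, the independence of $R_A$ and $Y_A$, and $|A|=o(n)$.

These estimates hold simultaneously for all such $A$ and $v$ and all $\theta$ in a $\nu$-net of the sphere, since there are $e^{O(s)}$ triples. We may therefore take $v\in\mathcal V_A$. Then $\T(\mathbf z)\in\col\Y_A\oplus\mathcal E_A$, and so
\[
1-O(\nu)\le\langle\T(\mathbf z),\mathbf z-P_{\mathcal E_A}\mathbf R_A\theta\rangle_n
\le\rho\big(1+O(\nu)+\|P_{\mathcal E_A}\mathbf R_A\theta\|_n^2\big)^{1/2}.
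\]
Thus $\|P_{\mathcal E_A}\mathbf R_A\theta\|_n^2\ge\rho^{-2}-1-O(\nu)$. The bound extends to all unit $\theta$ because $\|\mathbf R_A\|_{op}\le C\sqrt n$ w.o.p.
\end{proof}

\subsection{Exact Recovery by Pairwise Tests}

The next lemma completes the proof of part A.

\begin{lemma}\label{tour}
Suppose that $\Lambda_1$ is bounded away from one and $n\gamma\ge2(1+\kappa)L_y$. Suppose also that a family $\mathcal C$ as in Lemma \ref{valid}(a) and subspaces as in Lemma \ref{proxy} are available. Then $T$ can be recovered with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put
\[
\alpha^2=2(1+\eps)\log(sq^\eps),\quad\omega^2=2(1+\eps)\log q^{1+\eps},\quad
b_0=\frac{\alpha+\omega}{1-2\eps},\quad \pi_0=\frac{\omega^2-\alpha^2}{1-2\eps}.
\]
Then $\alpha\le\omega$. Since $s\le rk_y$, we can fix $\eps$ so small that $n(\gamma-\eps)a\ge b_0^2$ for large $n$. Take $\eta$ and $\mathcal E_A$ from Lemma \ref{proxy}, and let the columns of $O_A$ be a Euclidean orthonormal basis of $\mathcal E_A$.

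Put $m=\eta/a$ and $\widehat\Gamma_A=\Y^TP_A^\perp\Y/n$. We have $2^s(q+1)^m\le e^{C\eta n+o(n)}$. After decreasing $\eta$ if necessary, Fact \ref{cov} therefore shows that w.o.p.
\begin{equation}\label{gram}
\big|\|b\|^2_{\widehat\Gamma_A}-\|b\|^2_{\Gamma_A}\big|\le\eps\|b\|^2
\end{equation}
for all $A\subset T$ and all matrices $b$ with at most $m$ nonzero rows.

\emph{The decoder.} To compare distinct $T_1,T_2\in\mathcal C$, put $A=T_1\cap T_2$ and $J_i=T_i\setminus A$. If $\max|J_i|>m$, a strictly smaller set wins. Otherwise a set wins if it has the strictly larger score
\[
\sup_b\big\{2\langle b,\Y^TO_A\rangle-\|b\|^2_{\widehat\Gamma_A}\big\}-\pi_0|J_i| .
\]
Here $b$ ranges over matrices with row support $J_i$ whose nonzero rows have norm at least $b_0$. Output a set that wins all its comparisons.

Let $T'\in\mathcal C\setminus\{T\}$, and put $A=T\cap T'$, $J=T\setminus A$, $J'=T'\setminus A$, $\ell=|J|$ and $\ell'=|J'|$. By \eqref{energy}, $\phi(A)\le M\phi(T')\le\eta$ and $\ell\le m$. Thus $T$ wins if $\ell'>m$. We treat the other comparisons by a union bound over deterministic $A\subset T$ and $J'\subset T^c$.

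\emph{The conditional model.} Condition on $(\X,\Y_A)$ and the validation sample. By \eqref{score},
\[
\Y^TO_A=\Gamma_A\beta+\xi,\qquad \beta_J=V_J\mathbf R_A^TO_A,\quad\beta_{J^c}=0 .
\]
The columns of $\xi$ are independent centered Gaussians with covariance at most $\Gamma_A$. Assume the inequality \eqref{prox} for this $A$, an event determined by the conditioning variables. Then the rows of $\beta_J$ have norm at least $b_0$. For all $J'$ and all $b$ admissible for $J'$, we will show that
\begin{equation}\label{key}
2\langle\Delta,\xi\rangle-\|\Delta\|_{\Gamma_A}^2\le(\ell'-\ell)(\omega^2-\alpha^2),\qquad\Delta=(1-2\eps)(b-\beta).
\end{equation}

A violation of \eqref{key} persists with probability at least $1/2$ when independent centered Gaussian noise is added to $\xi$. At the cost of a factor two, we may thus assume that the covariance equals $\Gamma_A$. Split $\xi$ into independent parts with column covariances $I_J$ and $\Gamma_A-I_J\succeq I_{T^c}$, where $I_J$ denotes a coordinate projection. Put
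\[
x^2=\|\Delta_J\|^2\ge\ell(\alpha+\omega)^2,\qquad y^2=\|\Delta\|_{\Gamma_A}^2-x^2\ge\ell'(\alpha+\omega)^2 .
\]
The direction of $\Delta_J$ does not depend on $b$ or $J'$. Hence $\langle\Delta,\xi\rangle\le xG_1+yG_2$, where $G_1,G_2\ge0$ are independent and do not depend on $b$. Here $G_1^2\sim\chi^2_1$ does not depend on $J'$, with $G_1=0$ if $\ell=0$. The variable $G_2^2$ is chi-square with at most $k_0(\ell+\ell')$ degrees of freedom.

We have $\PP(\chi_d^2>t)\le C^de^{-t/(2+2\eps)}$. There are at most $s^\ell$ choices of $J$ and $q^{\ell'}$ of $J'$. Therefore
\[
G_1^2\le\ell\alpha^2,\qquad G_1^2+G_2^2\le\ell\alpha^2+\ell'\omega^2
\]
hold for all $(J,J')$, with total failure probability at most $\sum_{\ell+\ell'\ge1}(Cq^{-\eps})^{\ell+\ell'}=o(1)$. Since $\alpha\le\omega$, these bounds imply $G_1^2/\alpha+G_2^2/\omega\le\ell\alpha+\ell'\omega$. Young's inequality gives
\[
2xG_1-x^2\le(\alpha+\omega)(G_1^2/\alpha-\ell\omega),\qquad
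2yG_2-y^2\le(\alpha+\omega)(G_2^2/\omega-\ell'\alpha).
\]
Adding these inequalities proves \eqref{key}.

Finally, $\beta$ is admissible for $J$. By \eqref{gram} and \eqref{key}, the penalized value at $b$ minus that at $\beta$ is at most
\[
2\langle b-\beta,\xi\rangle-\|b-\beta\|_{\Gamma_A}^2+\eps\|b-\beta\|^2-(\ell'-\ell)\pi_0\le-\eps\|b-\beta\|^2\le-\eps b_0^2 .
\]
So $T$ wins every comparison.
\end{proof}

\section{Proof of Theorem \ref{one}, Parts B and C}\label{lower}

We use the scaling of Appendix \ref{prelim}, and assume that $h=\lim\frac2n\log\binom p{s_x}\in[0,\infty]$ exists.

\subsection{Hiding Part of $U$}

The following is a channel resolvability estimate in the sense of \cite{HV}. Splitting by overlap is as in the analysis of sparse superposition codes \cite{JB}.

\begin{lemma}\label{hide}
Let $0<h'<h$. There is a random unit vector $w\in\R^{p-1}$, with at most $s_x-1$ nonzero entries, with the following property. Let $X'\sim N(0,I_{p-1})$ and $x_1=w^TX'$. Let $\Theta$ be a fixed vector times $x_1$ plus centered Gaussian noise independent of $(X',w)$. Suppose $\Var(x_1\mid\Theta)\ge e^{-h'}$. Then, for $n$ observations sharing the same $w$, the mutual information $I(\X';\boldsymbol\Theta)$ is $o(n)$, uniformly in $\Theta$.
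\end{lemma}

\begin{proof}
Since $h>0$, we have $p\ge cn$. Thus $s_x=o(p)$ and $\log\binom p{s_x}\sim s_x\log(p/s_x)$. Also $s_x\to\infty$, because $\log p=o(n)$. Let $k\le s_x-1$ be the least positive integer with $2k\log((p-1)/k)\ge nh'$. Minimality and $p/k\to\infty$ give $k=o(n)$. Take $w=1_S/\sqrt k$, with $S$ a uniform $k$-subset.

For $|D|\le k$, let $\mathcal Z_D$ be the likelihood ratio of $(\X'_D,\boldsymbol\Theta)$ against independence when the support of $w$ contains $D$. Under a given $S$, we have $\E[\mathcal Z_{S'}\mid\X'_S,\boldsymbol\Theta]=\mathcal Z_{S\cap S'}$ for every $k$-set $S'$. Jensen's inequality yields
\[
I(\X';\boldsymbol\Theta)=\E\log\E_{S'}\mathcal Z_{S'}\le\E\log\sum_{D\subset S}\Big(\frac k{p-1}\Big)^{|D|}\mathcal Z_D .
\]
Put $\varrho^2=1-\Var(x_1\mid\Theta)$. Then $\log\mathcal Z_D$ is a sum of $n$ independent bivariate normal log-likelihood ratios with squared correlation $\varrho^2|D|/k\le1-e^{-h'}$. By convexity,
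\[
\E\log\mathcal Z_D=-\frac n2\log\Big(1-\frac{\varrho^2|D|}k\Big)\le\frac{nh'|D|}{2k}\le|D|\log\frac{p-1}k .
\]
The summands are uniformly subexponential. By Bernstein's inequality, the expected maximal deviation over the $2^k$ sets $D$ is $O(\sqrt{nk}+k)$. Hence $I(\X';\boldsymbol\Theta)=O(\sqrt{nk}+k)=o(n)$.
\end{proof}

If $h=0$, put $\gamma=\gamma_0$. Otherwise choose $\gamma<\gamma_0$ slightly larger than $\max(\lim\gamma_n,0)$. In both parts B and C we can arrange that $n\le(1-\kappa)N_y(\gamma)$ for a constant $\kappa\in(0,1/2)$.

Put $\lambda_*^2=\gamma/(1+\gamma)$. Write $X=(x_0,X')\sim N(0,I_p)$ and define
\[
x=(\lambda_*/\lambda)\,x_0+\sqrt{1-\lambda_*^2/\lambda^2}\;x_1,\qquad y=\lambda x+\sqrt{1-\lambda^2}\,g,
\]
with $g$ an independent standard normal. If $h>0$, then $\Var(x_1\mid x_0,y)=(1-\lambda^2)(1+\gamma)>e^{-h'}$ for some $h'<h$. We draw $w$ from Lemma \ref{hide} for this $h'$. If $h=0$, then $x=x_0$, and every mutual information to which we apply that lemma is zero.

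Along a subsequence, one of the following holds:
\begin{align}
n\log(1+\gamma\tau_y)&\le2(1-\kappa)H_y,\quad\text{with $\tau_y$ bounded away from zero},\label{glob}\\
n\gamma&\le2(1-\kappa)L_y .\label{loc}
\end{align}
Indeed $H_y/\tau_y\le L_y$. So when $\tau_y\to0$, the first inequality implies the second with a smaller $\kappa$.

\subsection{The Case \eqref{glob}}

Here $H_y\ge cn$. Let $\ell=\lfloor k_y\rfloor-1$, let $J$ be a uniform $\ell$-subset of $\{2,\dots,q\}$, and put
\begin{equation}\label{anchor}
v=\sqrt{1-\ell a}\,1_{\{1\}}+\sqrt a\,1_J .
\end{equation}
Let $Y$ be $vy$ plus independent $N(0,I-vv^T)$ noise. Since $1-\ell a\ge a$, this law is in the class for every $(w,J)$. The number of choices of $J$ is at least $(q/k_y)^\ell=e^{H_y-o(n)}$.

Let $\mathbb Q_J$ keep the law of $(\mathbf x_0,\Y)$ and make $\X'$ independent of it. Let $\mathbb Q_0$ keep only the law of $(\mathbf x_0,\Y_1)$ and make all other columns independent standard normal. Under $\mathbb Q_J$, the variable $\log(d\mathbb Q_J/d\mathbb Q_0)$ is a sum of $n$ independent, uniformly subexponential terms with mean $\frac12\log(1+\gamma\ell a)$. By \eqref{glob}, it is at most $t=(1-\kappa/2)H_y$ w.o.p. The average success probability of any decoder under the laws $\mathbb Q_J$ is therefore at most
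\begin{equation}\label{code}
e^{t}\big/\#\{J\}+e^{-cn}\le e^{-c'n}.
\end{equation}
This is the standard information density converse; see \cite{SC}.

Apply Lemma \ref{hide} with $\Theta=(x_0,Y)$. The true law given $J$, averaged over $w$, has Kullback--Leibler divergence $o(n)$ from $\mathbb Q_J$. For any event, $\PP(\mathcal A)\log(1/\mathbb Q(\mathcal A))\le\mathrm{KL}(\PP\|\mathbb Q)+\log2$. Applied to the joint laws of $J$ and the data, this shows that the true success probability is $o(1)$.

\subsection{The Case \eqref{loc}}

If $a<\log q/(n\gamma)$, increase it to this value. This shrinks the class and preserves \eqref{loc}. We may thus assume $a\asymp\log q/n$. Put $m=\max\{1,\lfloor k_y/\log q\rfloor\}$. Then
\[
m\le s_y-1,\quad ma\to0,\quad m=o(q),\quad \log m=\log k_y-o(\log q).
\]

\emph{The prior.} Let $J$ be a uniform $m$-subset of $\{2,\dots,q\}$. Put $\mu^2=(1+\kappa/2)\gamma_0a$ and $\psi=(x-\lambda y)/\sqrt{1-\lambda^2}$. The variable $\psi$ is standard normal and independent of $y$. With independent standard normal $\xi_j$, set
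\[
Y_1=y,\qquad Y_j=\mu\psi\,1\{j\in J\}+\xi_j\quad(j\ge2).
\]
Then $\Sigma_y=I+\mu^21_J1_J^T$, the rank is one, and
\[
\E[x\mid Y]=\lambda Y_1+\frac{\mu\sqrt{1-\lambda^2}}{1+m\mu^2}\sum_{j\in J}Y_j .
\]
So $\lambda\le\Lambda_1=\lambda+o(1)$, $v_1^2\to1$, and $v_j^2\sim(1+\kappa/2)a$ on $J$. The law is in the class for large $n$.

Decompose $\psi=\sqrt{\gamma/\gamma_0}\,\psi_0+\psi_1$, where $\psi_0=(x_0-\lambda_*y)/\sqrt{1-\lambda_*^2}$. Then $\psi_1$ is independent of $(x_0,y)$ and has variance at most one. Put $u_0=\boldsymbol\psi_0/\|\boldsymbol\psi_0\|$ and $P=I-u_0u_0^T$. Replace $\boldsymbol\psi_1$ by $P\boldsymbol\psi_1$ in the columns $\Y_j$, $j\in J$. This changes the joint law by $o(1)$ in total variation, because the divergence is at most $m\mu^2\E(u_0^T\boldsymbol\psi_1)^2/2\to0$.

In the modified model,
\[
z_j:=u_0^T\Y_j=\vartheta1\{j\in J\}+g_j,\qquad \widetilde Y_j:=P\Y_j=P(\mu\boldsymbol\psi_11\{j\in J\}+\boldsymbol\xi_j).
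\]
Here $\vartheta=\mu\sqrt{\gamma/\gamma_0}\,\|\boldsymbol\psi_0\|$ is observed, and $\vartheta^2=(1+\kappa/2+o_P(1))n\gamma a$. The $g_j$ are independent standard normals, independent of $J$, $(\X,\mathbf y)$ and all the $\widetilde Y_j$.

Let $\mathcal F_k$ be the conditional density, given $(\X,\mathbf y)$, of $k$ vectors $P(\mu\boldsymbol\psi_1+\boldsymbol\xi_j)$ with respect to standard Gaussian measure on $(u_0^\perp)^k$. The likelihood of $J$ is proportional to
\begin{equation}\label{lik}
\exp\Big(\vartheta\sum_{j\in J}z_j\Big)\,\mathcal F_m(\widetilde Y_J).
\end{equation}

\emph{The hidden part is nearly useless.} Let $d_k=\E\log\mathcal F_k$, the expectation being under the law of these $k$ vectors, and let $d_0=0$. The increment $d_k-d_{k-1}$ is the expected divergence from the Gaussian law of one vector, given $(\X,\mathbf y)$ and $k-1$ others. By exchangeability and convexity, it is nonnegative and nondecreasing in $k$.

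Take $k=\lfloor\eta/\mu^2\rfloor\gg m$ and $\Theta=(x_0,y,(\mu\psi_1+\xi_j)_{j\le k})$. When $h>0$, we have $\Var(x_1\mid\Theta)\ge\Var(x_1\mid x_0,y)/(1+\eta)$, so Lemma \ref{hide} applies for small $\eta$. Put $t=k\mu^2\Var\psi_1\le\eta$. Data processing and the chain rule give
\[
d_k\le I(\X';\boldsymbol\Theta)+\tfrac n2\{t-\log(1+t)\}\le o(n)+n\eta^2/4 .
\]
Hence $d_m-d_{m-1}\le d_k/(k-m+1)\le(\eta/4+o(1))n\mu^2$. Since $\eta$ is arbitrary,
\begin{equation}\label{incr}
d_m-d_{m-1}=o(\log q).
\end{equation}

\emph{A more likely support.} Fix the true $J$, and let $j_*$ minimize $g_j$ over $J$. By \eqref{loc} and the behavior of Gaussian extremes, there is a small constant $\delta>0$ such that, with probability $1-o(1)$,
\[
z_{j_*}\le\vartheta-\sqrt{2\log m}+o(\sqrt{\log q})\le(1-2\delta)\sqrt{2\log q}.
\]
With probability $1-o(1)$, the set $\mathcal G$ of indices $i\notin J\cup\{1\}$ with $g_i\ge(1-\delta)\sqrt{2\log q}$ has at least $q^\delta$ elements. Both $j_*$ and $\mathcal G$ are independent of $(\X,\mathbf y,(\widetilde Y_j)_j)$.

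Let $\mathcal F(\cdot)=\mathcal F_m(\widetilde Y_{J\setminus j_*},\cdot)/\mathcal F_{m-1}(\widetilde Y_{J\setminus j_*})$ be the conditional density of $\widetilde Y_{j_*}$. The variable $\log\mathcal F(\widetilde Y_{j_*})$ has mean \eqref{incr}, and its negative part has mean at most one. Fix $\delta'\in(0,\delta)$ and put $\mathcal A=\{|\log\mathcal F|\le\delta'\log q\}$. By Markov's inequality, $\widetilde Y_{j_*}\in\mathcal A$ with probability $1-o(1)$.

It follows that, with probability $1-o(1)$, the set $\mathcal A$ has mass at least $1/2$ under the density $\mathcal F$. Its Gaussian measure is then at least $q^{-\delta'}/2$. The vectors $\widetilde Y_i$, $i\in\mathcal G$, are independent standard Gaussians, so one of them lies in $\mathcal A$ with probability $1-o(1)$. Exchanging $j_*$ for this index multiplies \eqref{lik} by at least
\[
\exp\big(\vartheta\delta\sqrt{2\log q}-2\delta'\log q\big).
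\]
This exceeds one for small $\delta'$, because $\vartheta\asymp\sqrt{\log q}$. The Bayes decoder maximizes \eqref{lik}, so it fails with probability tending to one. \qed

\section{Proof of Theorem \ref{two}}\label{both}

\subsection{The Upper Bound}

No noise is added here, since $\Lambda_1\le\bar\lambda$. Set aside a small fraction of the data for validation, so that the remaining sample size satisfies $n\ge(1+\kappa)N$. Replace $s_y$ by $s$, and $s_x$ by $\min\{s_x,\lfloor r/a_x\rfloor\}$. Then $s_x\log p+s_y\log q=O(n)$, and $s_x,s_y,k_x,k_y$ are $o(n)$. By symmetry it suffices to recover $T$. We verify the hypotheses of Lemma \ref{tour} with $\gamma=\gamma_0$.

\emph{Information lost by deletion.} For $J_x\subset S$ and $J_y\subset T$, put $\mathcal I(J_x,J_y)=I(X;Y)-I(X_{J_x^c};Y_{J_y^c})$. Let $E^x=\Cov(W\mid X_{J_x^c})$ and $E^y=\Cov(Z\mid Y_{J_y^c})$ have decreasing eigenvalues $\phi_i^x$ and $\phi_i^y$. Put $G=\Lambda(I-E^y)\Lambda$. The squared canonical correlations of the reduced pair are the eigenvalues of $(I-E^x)G$. Hence
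\[
2\mathcal I=\log\det\{I+E^y\Lambda^2(I-\Lambda^2)^{-1}\}+\log\det\{I+E^xG(I-G)^{-1}\}.
\]
Fiedler's inequality \cite{Fie} says that the determinant of a sum of two positive semidefinite matrices is at least the product of the sums of their equally ordered eigenvalues. Apply it to $D^{-1}+E$ and use continuity. It gives $\det(I+ED)\ge\prod_i(1+\phi_id_i)$ for positive semidefinite $E$ and $D$, with decreasing eigenvalues $\phi_i$ and increasing eigenvalues $d_i$ respectively. The $i$th smallest eigenvalue of $G$ is at least $\lambda^2(1-\phi_i^y)$. Therefore
\begin{equation}\label{loss}
2\mathcal I\ge\sum_i\log\Big[(1+\gamma_0\phi_i^y)\Big(1+\frac{\phi_i^x\lambda^2(1-\phi_i^y)}{1-\lambda^2(1-\phi_i^y)}\Big)\Big]=\sum_if(\phi_i^x,\phi_i^y).
\end{equation}

The function $f$ is nondecreasing and concave in each argument on $[0,1]^2$. The inequality
\[
nf(t,t')\ge2(1+\kappa)(H_xt/\tau_x+H_yt'/\tau_y)
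\]
holds at the corners of $[0,\tau_x]\times[0,\tau_y]$, and hence on the whole rectangle. Define $\pen(S',T')=|S'|\log(p/k_x)+|T'|\log(q/k_y)$. From \eqref{loss}, and \eqref{energy} and \eqref{trunc} for both views, we obtain
\begin{equation}\label{gap}
n\mathcal I(J_x,J_y)\ge(1+\kappa)\pen(J_x,J_y),\qquad \mathcal I(J_x,J_y)\ge c(\|U_{J_x}\|^2+\|V_{J_y}\|^2).
\end{equation}

\emph{Penalized likelihood.} Fix $\eps>0$, and take $\nu$ and $\eta$ small in terms of $\eps$. For $|S'|\le s_x$ and $|T'|\le s_y$, consider all $U',V'$ having $k\le r$ linearly independent columns in $\mathcal N_\nu(S')$ and $\mathcal N_\nu(T')$, respectively. Let $\mathcal W=\prod_i(1-\widehat\Lambda_i^2)$ be Wilks' statistic of $(\X U',\Y V')$, with $\mathcal W=1$ for $k=0$. Let $\mathrm{LR}(S',T')$ be the largest value of $-\frac n2\log\mathcal W$.

When the views are independent, $\mathcal W$ is a product of independent $\mathrm{Beta}((n-k-i+1)/2,k/2)$ variables, $i\le k$ \cite[Chapters 8 and 9]{And}. Thus $\E\mathcal W^{-(n-2r)/2}\le n^C$. A union bound over the nets gives $\PP(\mathrm{LR}(S',T')\ge t)\le e^{-t+o(n)}$ under independence, for $t=O(n)$.

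Fix $(J_x,J_y)$. By Bernstein's inequality, the log-likelihood ratio of $(\X_{J_x^c},\Y_{J_y^c})$ against independence is at most $n\{I(X;Y)-\mathcal I+\eps\}$ w.o.p. Consider the pairs $(S',T')$ of given sizes with $S\setminus S'=J_x$ and $T\setminus T'=J_y$. By \eqref{count}, their number is at most $\exp\{\pen(S'\setminus S,T'\setminus T)+o(n)\}$. A change of measure and a union bound show that w.o.p., for all $(S',T')$,
\[
\mathrm{LR}(S',T')\le n\{I(X;Y)-\mathcal I+2\eps\}+\pen(S'\setminus S,T'\setminus T),
\]
where $\mathcal I=\mathcal I(S\setminus S',T\setminus T')$. Put $\mathcal S=\mathrm{LR}-\pen$ and $\mathcal S_0=nI(X;Y)-\pen(S,T)$. By \eqref{gap},
\[
\mathcal S(S',T')\le\mathcal S_0+2\eps n-\kappa n\mathcal I/(1+\kappa).
\]
On the other hand, rounding $U$ and $V_A$ to the nets shows that w.o.p.\ $\mathcal S(S,A)\ge\mathcal S_0-\eps n$ for every $A\subset T$ with $\phi(A)\le\eta$.

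Let $(\widehat S,\widehat T)$ maximize $\mathcal S$, and let $\widehat S_A$ maximize $\mathcal S(\cdot,A)$. The last two bounds and \eqref{gap} give, for all these $A$,
\[
\|U_{S\setminus\widehat S}\|^2+\|V_{T\setminus\widehat T}\|^2+\|U_{S\setminus\widehat S_A}\|^2=O(\eps).
\]

\emph{The family $\mathcal C$.} We have $|T\setminus\widehat T|=O(\eps/a_y)$. As at the end of the proof of Lemma \ref{list}, letting $\eps\to0$ slowly gives a list of $e^{o(n)}$ sets containing $T$. Since $\Cov(W\mid X_{\widehat S})\preceq I/2$, the set $\widehat S$ is informative with $c_1=\lambda/2$. Lemma \ref{valid}(a) gives $\mathcal C$.

\emph{The subspaces.} Now keep $\eps$ fixed. For $A\subset T$ with $\phi(A)\le\eta$, the set $A$ is informative with the views exchanged. Apply Lemma \ref{valid}(b), with the views exchanged, to $\widehat S_A$ and $\mathcal L'=\{A\}$. This gives $\mathcal M'_A\subset\R^{\widehat S_A}$ of dimension at most $r$, within $O(\sqrt\eps)$ of every $U\theta$ with $\|\theta\|=1$. Put $\mathcal E_A=P_A^\perp\X\mathcal M'_A$. It depends only on $(\X,\Y_A)$ and the validation sample.

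By Fact \ref{cov}, w.o.p.\ $\|\X b\|_n\le C\|b\|$ for all $2s_x$-sparse $b$. By \eqref{score}, $P_A^\perp\mathbf R_A\theta=P_A^\perp\X U\theta'$ for a bounded $\theta'$. This vector is therefore within $O(\sqrt\eps)$ of $\mathcal E_A$ in $\|\cdot\|_n$. Its squared norm is at least $\gamma_0-O(\sqrt\eta)$ w.o.p., because $\Cov(R_T)\succeq\gamma_0I$. As $\eps$ is arbitrary, the conclusion of Lemma \ref{proxy} holds with $\gamma=\gamma_0$. Lemma \ref{tour} now recovers $T$.

\subsection{The Lower Bound}

Along a subsequence, $n$ is at most $1-\kappa$ times one fixed term in the definition of $N$. Suppose this term is $2L_y/\gamma_0$. Use the construction for \eqref{loc} with $\gamma=\gamma_0$ and $x=x_0$. It does not need Lemma \ref{hide}. It has $U=1_{\{1\}}$ and $\Lambda_1\to\lambda<\bar\lambda$, so it lies in $\mathcal P(a_x,a_y)$. The term $2L_x/\gamma_0$ is symmetric.

Each remaining term has the form $2(H'_x+H'_y)/f(\tau'_x,\tau'_y)$, where in each view $(H',\tau')$ is either $(H,\tau)$ or $(0,0)$. If $\tau'_x+\tau'_y\to0$, the term is at most $(2+o(1))\max(L_x,L_y)/\gamma_0$, and the previous case applies. Otherwise we may assume $H'_x+H'_y\ge cn$.

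Take identity covariances and $\Sigma_{xy}=\lambda uv^T$. Draw $u$ and $v$ independently as in \eqref{anchor}, using $\ell=0$ in a view with $\tau'=0$. There are at least $e^{H'_x+H'_y-o(n)}$ pairs of supports. Let $\mathbb Q_0$ keep the law of $(X_1,Y_1)$ and make all other coordinates independent standard normal. The log-likelihood ratio against $\mathbb Q_0$ is a sum of $n$ independent, uniformly subexponential terms with mean
\[
I(X;Y)-I(X_1;Y_1)=\tfrac12f(\ell_xa_x,\ell_ya_y)\le\tfrac12f(\tau'_x,\tau'_y).
\]
The bound \eqref{code}, with $t=(1-\kappa/2)(H'_x+H'_y)$, shows that every decoder succeeds with probability $o(1)$. \qed

\end{document}
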